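\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short proof of sharp maximal estimates on $\T^\omega$]
{A short proof of sharp maximal function estimates\\ on the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the sharp weak-type $(p,p)$ estimates of Kosz, Rey,
and Roncal for maximal operators associated with $(\varepsilon,d)$-configurations in the
infinite-dimensional torus. The argument yields the same bounds for the strong-type norm,
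which answers one of their questions. We also shorten the proof of their endpoint estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\T^\omega=\T\times\T\times\cdots$, with Haar probability measure $dx$. The roles of
dyadic cubes and of arbitrary cubes are played in this group by the Rubio de Francia bases
$\cR_0$ and $\cR$, whose maximal operators behave very differently. The first is of
weak-type $(1,1)$ \cite{FR20}, while the second is not of restricted weak-type $(p,p)$ for
any finite $p$ \cite{Ko21,KMPRR22}. Intermediate behavior was produced in \cite{KMPRR22}
by means of finite families of rectangles called $(\varepsilon,d)$-configurations. Kosz,
Rey, and Roncal \cite{KRR23} then found sharp weak-type bounds for these families, and
related constructions were applied to differentiation of integrals in \cite{FKR25}.

The aim of this note is to reprove the main result of \cite{KRR23}, including its
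sharpness. The original proof, which is the only one we know of, applies Lata{\l}a's moment
theorem \cite{La97} and then optimizes the resulting expression over $(\varepsilon,d)$ in
several regimes. We need neither step. One exponential moment gives a single upper bound
for all values of the parameters, and three indicator functions show that it is sharp.

\subsection{Maximal functions and $(\varepsilon,d)$-configurations}

For a countable family $\cS$ of sets of positive measure, write
\[
\cM_\cS f\coloneqq\sup_{Q\in\cS}\frac{\ind_Q}{|Q|}\int_Q|f|\,dx,
\qquad
\sh(\cS)\coloneqq\bigcup_{Q\in\cS}Q .
\]
Only two features of the definition of $\cR_0$ (see \cite{FR20}) matter here. Its elements
have the form $I_1\times\dots\times I_n\times\T\times\T\times\cdots$, where the $I_i$ are
arcs of length at most $\frac12$, and arbitrarily large $n$ occur.

\begin{definition}[\cite{KMPRR22,KRR23}]
Let $\varepsilon\in(0,\frac12]$ and $d\in\mathbb N$, and take $Q_0\in\cR_0$ as above with
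$n\ge d$. For $1\le i\le d$ let $Q_i$ be the translate of $Q_0$ by $(1-\varepsilon)|I_i|$
in the $i$-th coordinate. We call $\cS_0=\{Q_1,\dots,Q_d\}$ an
$(\varepsilon,d)$-configuration around $Q_0$.
\end{definition}

Multiplying $dx$ by a constant changes neither $\cM_{\cS_0}$ nor the inequalities we study,
so in the proofs we use the measure $d\mu\coloneqq|Q_0|^{-1}dx$ on $\T^\omega$. Then
$\mu(Q_i)=1$ for $0\le i\le d$, and the following hold.
\begin{itemize}
\item[(P1)] The sets $Q_i\setminus Q_0$, $1\le i\le d$, are disjoint and have measure
$1-\varepsilon$. Hence $\mu(\sh(\cS_0))\ge\frac d2$.
\item[(P2)] In the probability space $(Q_0,\mu)$ the events $Q_i\cap Q_0$, $1\le i\le d$,
are independent and have probability $\varepsilon$.
\end{itemize}
Indeed, if $x\in Q_i\setminus Q_0$, then $i$ is the only index with $x_i\notin I_i$. And a
point $x\in Q_0$ lies in $Q_i$ exactly when $x_i$ lies in the final subarc of $I_i$ of
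length $\varepsilon|I_i|$.

All our upper bounds come from one consequence of (P2). Consider a \emph{weighted height
function} $h=\sum_{i=1}^d a_i\ind_{Q_i}$ with $a_i\in[0,1]$, and let $t>0$. Convexity gives
$e^{ta_i}-1\le a_i(e^t-1)$, and $1+y\le e^y$, so
\begin{equation}\label{exp}
\int_{Q_0}e^{th}\,d\mu=\prod_{i=1}^d\big(1+\varepsilon(e^{ta_i}-1)\big)
\le\exp\Big((e^t-1)\,\varepsilon\sum_{i=1}^d a_i\Big).
\end{equation}

For $p\in(1,\infty)$ set $q\coloneqq\frac p{p-1}$,
$A_p(\cS_0)\coloneqq\varepsilon d^{1/p}$, and
\[
\Phi_p(\alpha)\coloneqq
\begin{cases}
1&\text{if }0<\alpha\le qe^{-q},\\
q/\log(q/\alpha)&\text{if }qe^{-q}\le\alpha\le qe^{-1},\\
e\alpha&\text{if }\alpha\ge qe^{-1}.
\end{cases}
\]
The main result, \cite[Theorem~1.2]{KRR23}, says that the weak-type $(p,p)$ norm of
$\cM_{\cS_0}$ is at most an absolute constant times $\Phi_p(A_p(\cS_0))$, and that this
bound is sharp. We prove it in the following stronger form.

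\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and $\alpha\in(0,\infty)$. Every $(\varepsilon,d)$-configuration
$\cS_0$ with $A_p(\cS_0)=\alpha$ satisfies
\begin{equation}\label{upper}
\|\cM_{\cS_0}\|_{L^p\to L^{p,\infty}}\le\|\cM_{\cS_0}\|_{L^p\to L^p}
\le1+\frac q{\log(1+q/\alpha)}\le2\,\Phi_p(\alpha).
\end{equation}
Conversely, there is a configuration $\cS_0$ with $A_p(\cS_0)=\alpha$ and
\begin{equation}\label{lower}
\|\cM_{\cS_0}\|_{L^p\to L^{p,\infty}}\ge c\,\Phi_p(\alpha),
\end{equation}
where $c>0$ is an absolute constant. If $\alpha\le qe^{-q}$ or $\alpha\ge qe^{-1}$, then
\eqref{lower} holds for every configuration with $A_p(\cS_0)=\alpha$.
\end{theorem}

The strong-type bound answers \cite[Question~1]{KRR23} affirmatively.

\begin{corollary}\label{cor}
Let $\cS$ be a countable union of configurations $\cS_j$ such that the sets $\sh(\cS_j)$
are disjoint. For $p\in(1,\infty)$,
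\[
\|\cM_\cS\|_{L^p\to L^p}<\infty
\iff\|\cM_\cS\|_{L^p\to L^{p,\infty}}<\infty
\iff\sup_jA_p(\cS_j)<\infty .
\]
\end{corollary}

Inequality \eqref{exp} also leads quickly to the endpoint result
\cite[Theorem~1.5]{KRR23}, which we state with explicit constants.

\begin{theorem}\label{endpoint}
Let $\cS_0$ be an $(\varepsilon,d)$-configuration and
$A\coloneqq\varepsilon d/\log(\varepsilon^{-1})$. Fix $\lambda\in(0,\infty)$, and let $C$
be the least constant such that, for all integrable $f$,
\[
|\{\cM_{\cS_0}f>\lambda\}|\le C\int\frac{|f|}\lambda\log\Big(e+\frac{|f|}\lambda\Big)\,dx.
\]
Then $\frac1{16}(1+A)\le C\le14(1+A)$.
\end{theorem}

The ingredients of the proofs are known. Estimating maximal operators through height
functions goes back to C\'ordoba and Fefferman \cite{CF75}, and linearization by duality is
standard. With all $a_i=1$, the Chernoff-type computation \eqref{exp} appears in
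\cite[Section~2]{KRR23}, where it is used only for the endpoint. The passage from
\eqref{exp} to a $q$-th moment is Ahle's bound for sub-Poissonian variables
\cite[Corollary~1]{Ah22}, which we reprove in one line from the same elementary inequality
that he uses. Rey \cite{Re26} has also deduced strong-type bounds from exponential
integrability of height functions, for planar dyadic antichains, using sparse domination
and interpolation. Our point is that duality produces a weighted height function whose
weights are at most $1$ and whose mean on $Q_0$ is at most $A_p(\cS_0)$. Thus $\varepsilon$
and $d$ disappear before any moment is computed, and nothing is left to optimize.

Section~\ref{S2} contains the proof of Theorem~\ref{endpoint}. Section~\ref{S3}, which does
not depend on it, contains the proofs of Theorem~\ref{main} and Corollary~\ref{cor}. We
close with a few comments in Section~\ref{S4}.

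\section{The $L^1$ endpoint}\label{S2}

We keep the absorption scheme and the test functions of \cite{KRR23}, but avoid the
splitting of $f$ and the Legendre transform used there.

\begin{proof}[Proof of Theorem~\ref{endpoint}]
By homogeneity we may take $\lambda=1$ and $f\ge0$. Put
$L\coloneqq\log(\varepsilon^{-1})>\frac12$ and $K\coloneqq4(1+A)$. Let $J$ be the set of
$i\in\{1,\dots,d\}$ with $\int_{Q_i}f\,d\mu>1$, and let
$h\coloneqq\sum_{i\in J}\ind_{Q_i}$. Pointwise,
\begin{equation}\label{pointwise}
fh\le Kf\log(e+f)+he^{h/K}\ind_{Q_0}.
\end{equation}
This is clear where $h\le K\log(e+f)$. At any other point $f<e^{h/K}$ and $h>1$, and the
latter places the point in $Q_0$ by (P1).

For $i\in J$, use (P2) and then apply \eqref{exp} to $h-\ind_{Q_i}$. Since
$e^{1/K}-1\le2/K$ and $1+2\varepsilon d=1+2AL\le KL/2$, we get
\[
\int_{Q_0\cap Q_i}e^{h/K}\,d\mu
=\varepsilon e^{1/K}\int_{Q_0}e^{(h-\ind_{Q_i})/K}\,d\mu
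\le\varepsilon e^{(1+2\varepsilon d)/K}\le\sqrt\varepsilon\le\frac1{\sqrt2}.
\]
Integrating \eqref{pointwise} therefore gives
\[
\#J\le\int fh\,d\mu\le K\int f\log(e+f)\,d\mu+\frac{\#J}{\sqrt2}.
\]
As $\mu(\{\cM_{\cS_0}f>1\})\le\#J$, it follows that $C\le K/(1-2^{-1/2})\le14(1+A)$.

In the other direction, $f=2\cdot\ind_{Q_1}$ gives $1\le2C\log(e+2)\le4C$. Next,
$f=2\varepsilon^{-1}\ind_{Q_0}$ gives
$\frac d2\le2C\varepsilon^{-1}\log(e+2\varepsilon^{-1})\le6C\varepsilon^{-1}L$, that is,
$A\le12C$. Hence $1+A\le16C$.
\end{proof}

\section{Strong- and weak-type $(p,p)$ estimates for $p\in(1,\infty)$}\label{S3}

All function norms below are taken with respect to $\mu$.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The upper bound.} The first inequality in \eqref{upper} is Chebyshev's. For the
second, let $0\le f\in L^p$ and $b_i\coloneqq\int_{Q_i}f\,d\mu$ for $1\le i\le d$. Choose
$a_i\ge0$ with $\sum a_i^q=1$ and $\sum a_ib_i=(\sum b_i^p)^{1/p}$, and set
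$h\coloneqq\sum a_i\ind_{Q_i}$. Since $(\cM_{\cS_0}f)^p\le\sum b_i^p\ind_{Q_i}$,
\[
\|\cM_{\cS_0}f\|_p\le\Big(\sum b_i^p\Big)^{1/p}=\int fh\,d\mu\le\|f\|_p\|h\|_q .
\]
By (P1), $\int_{\T^\omega\setminus Q_0}h^q\,d\mu\le\sum a_i^q=1$. To treat $Q_0$, note that
$a_i\le1$ and that $\varepsilon\sum a_i\le\varepsilon d^{1/p}=\alpha$ by H\"older's
inequality. Take $t\coloneqq\log(1+q/\alpha)$. Then $y\le e^{y-1}$ and \eqref{exp} give
\[
\int_{Q_0}\Big(\frac{th}q\Big)^q\,d\mu\le\int_{Q_0}e^{th-q}\,d\mu
\le e^{(e^t-1)\alpha-q}=1 .
\]
Thus $\|h\|_q\le1+q/t$, which proves the second inequality in \eqref{upper}.

The third holds because $1\le\Phi_p(\alpha)$ and $q/t\le\Phi_p(\alpha)$. In the first two
ranges of $\alpha$ the latter follows from $t\ge\log(q/\alpha)$. In the last range it
follows from $\log(1+y)\ge y/e$, valid on $[0,e]$ by concavity.

\smallskip
\emph{Sharpness.} Let $W$ be the weak-type $(p,p)$ norm of $\cM_{\cS_0}$. We have
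\begin{equation}\label{tests}
W\ge1,\qquad W\ge\tfrac12\,\varepsilon d^{1/p},\qquad
W\ge\tfrac12\,\varepsilon^{d/q}d^{1/p}.
\end{equation}
To see this, test on the indicators of $Q_1$, of $Q_0$, and of
$Q_0\cap Q_1\cap\dots\cap Q_d$, respectively. The last two sets have measures $1$ and
$\varepsilon^d$. Their maximal functions equal $\varepsilon$ and $\varepsilon^d$ on
$\sh(\cS_0)$, which has measure at least $\frac d2$.

Configurations with $A_p(\cS_0)=\alpha$ exist for every $\alpha$: take $d\ge(2\alpha)^p$
and $\varepsilon=\alpha d^{-1/p}$. If $\alpha\le qe^{-q}$ or $\alpha\ge qe^{-1}$, the first
two bounds in \eqref{tests} give \eqref{lower} for all of them.

In the remaining range write $\alpha=qe^{-s}$ with $1\le s\le q$, so that
$\Phi_p(\alpha)=q/s\ge1$. Pick an integer $d\in[3q/s,4q/s]$ and set
$\varepsilon\coloneqq\alpha d^{-1/p}=\frac qd\,e^{-s}d^{1/q}$. From $d\le4q\le4^q$ we get
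$1\le d^{1/q}\le4$, whence
\[
e^{-3s}\le\tfrac14se^{-s}\le\varepsilon\le\tfrac43se^{-s}\le\tfrac4{3e}<\tfrac12 .
\]
So the pair $(\varepsilon,d)$ is admissible, and $\varepsilon^{d/q}\ge e^{-12}$. The third
bound in \eqref{tests} now yields
\[
W\ge\tfrac12e^{-12}\cdot\tfrac d4\ge\tfrac38e^{-12}\,\Phi_p(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $\cM_{\cS_j}f$ vanishes outside $\sh(\cS_j)$ and depends only on the values of
$f$ in that set. Summing $p$-th powers, we see that
$\|\cM_\cS\|_{L^p\to L^p}\le\sup_j\|\cM_{\cS_j}\|_{L^p\to L^p}$. By \eqref{upper} this is
finite when $\sup_jA_p(\cS_j)$ is. Strong type implies weak type, and \eqref{tests} gives
$A_p(\cS_j)\le2\|\cM_\cS\|_{L^p\to L^{p,\infty}}$ for every $j$.
\end{proof}

\section{Comments and questions}\label{S4}

In the middle range of $\alpha$, sharpness refers to the worst configuration with a given
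value of $A_p(\cS_0)$. This is also its meaning in \cite[Section~3]{KRR23}, where a
supremum is taken over all such pairs $(\varepsilon,d)$. It cannot hold for each
configuration: if $d=1$ and $\varepsilon=\frac12$, then $\cM_{\cS_0}$ has norm $1$, whereas
$\Phi_p(\frac12)\to\infty$ as $p\to1$.

One may still ask how the weak- and strong-type norms compare for an individual
configuration. They differ by a factor of at most $2$. Let
$H\coloneqq\sum_{i=1}^d\ind_{Q_i}$ and $N\coloneqq d^{-1/q}\|H\|_q$. By symmetry,
$\int_{Q_i}H^{q-1}\,d\mu=N^q$ for $1\le i\le d$. The function $h$ from Section~\ref{S3}
satisfies $h^q\le H^{q-1}\sum a_i^q\ind_{Q_i}$ by H\"older's inequality, so $\|h\|_q\le N$.
Testing on $H^{q-1}$, as in \cite{KRR23}, gives $W\ge N^q(d/2)^{1/p}(dN^q)^{-1/p}$.
Altogether,
\[
2^{-1/p}N\le\|\cM_{\cS_0}\|_{L^p\to L^{p,\infty}}\le\|\cM_{\cS_0}\|_{L^p\to L^p}\le N .
\]

Finally, for $\alpha=1$ the bound \eqref{upper} grows like $q/\log q$ as $p\to1$. This is
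the order of the best constant in Rosenthal's inequality \cite{JSZ85}, and our estimate for
$h$ on $Q_0$ is an inequality of that type. Questions~2 and~3 of \cite{KRR23}, which
concern spaces between $L\log L$ and $L^1$, are not addressed here.

\begin{thebibliography}{KMPRR22}
\scriptsize

\bibitem[Ah22]{Ah22} T.D.~Ahle,
\emph{Sharp and simple bounds for the raw moments of the binomial and Poisson
distributions}, Statist. Probab. Lett.~{\bf 182} (2022); arXiv:2103.17027.

\bibitem[CF75]{CF75} A.~C\'ordoba, R.~Fefferman,
\emph{A geometric proof of the strong maximal theorem},
Ann. of Math.~{\bf 102} (1975), 95--100.

\bibitem[FR20]{FR20} E.~Fern\'andez, L.~Roncal,
\emph{A decomposition of Calder\'on--Zygmund type and some observations on differentiation
of integrals on the infinite-dimensional torus},
Potential Anal.~{\bf 53} (2020), 1449--1465.

\bibitem[FKR25]{FKR25} M.~Fraccaroli, D.~Kosz, L.~Roncal,
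\emph{On differentiation of integrals in Lebesgue spaces}, arXiv:2505.05425.

\bibitem[JSZ85]{JSZ85} W.B.~Johnson, G.~Schechtman, J.~Zinn,
\emph{Best constants in moment inequalities for linear combinations of independent and
exchangeable random variables}, Ann. Probab.~{\bf 13} (1985), 234--253.

\bibitem[Ko21]{Ko21} D.~Kosz,
\emph{On differentiation of integrals in the infinite-dimensional torus},
Studia Math.~{\bf 258} (2021), 103--119.

\bibitem[KMPRR22]{KMPRR22} D.~Kosz, J.C.~Mart\'inez-Perales, V.~Paternostro, E.~Rela,
L.~Roncal, \emph{Maximal operators on the infinite-dimensional torus},
Math. Ann., published online in 2022; arXiv:2109.04811.

\bibitem[KRR23]{KRR23} D.~Kosz, G.~Rey, L.~Roncal,
\emph{Weak-type maximal function estimates on the infinite-dimensional torus},
Math. Z.~{\bf 304} (2023), no.~3; arXiv:2211.11641.

\bibitem[La97]{La97} R.~Lata{\l}a,
\emph{Estimation of moments of sums of independent real random variables},
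Ann. Probab.~{\bf 25} (1997), 1502--1513.

\bibitem[Re26]{Re26} G.~Rey,
\emph{An antichain approach to a conjecture of Zygmund}, arXiv:2607.25957.

\end{thebibliography}

\end{document}
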